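\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\e{\varepsilon}
\def\tJ{\widetilde{J}}

\begin{document}

\title{Sharp conditions for the stochastic wave equation with L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the wave equation on $\bR^d$, $d\leq 2$, with forcing $\sigma(u)\dot L$, where $\sigma$ is Lipschitz and $L$ is a pure-jump L\'evy white noise with L\'evy measure $\nu$. For $d=2$, we prove that a random field solution exists if $\int_{|z|\leq 1}z^2\log^2(1/|z|)\nu(dz)<\infty$. When $|\sigma|$ grows linearly, this condition is also necessary for a non-trivial solution which is locally $p$-integrable for some $p>1$ and satisfies the equation in the sense of distributions. When $\sigma$ is bounded, the necessary and sufficient condition has $\log$ in place of $\log^2$. Uniqueness holds under a pathwise condition, which is automatic if $d=1$, if $\sigma$ is bounded, or if the noise is stable. Finally, the stochastic part of the solution is continuous in time in the local Sobolev space of any order $r<1-d/2$, and this range is optimal.
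\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; Secondary 60G60, 60G51

\vspace{1mm}

\noindent {\em Keywords:} stochastic wave equation, L\'evy white noise, small jumps, Sobolev regularity

\section{Introduction}

In the random field theory of Walsh \cite{walsh86}, an equation driven by Gaussian white noise can be solved when its fundamental solution is square integrable. For the wave equation, this is true in dimension $1$ and false in dimension $2$, where the integral diverges logarithmically. Dalang and Frangos \cite{DF98} found exactly how much spatial correlation a Gaussian noise needs in order to remove this divergence. If the noise is white but of pure-jump type, the corresponding question is how many small jumps it may have. This is the main question of the present article.

Let $(\Omega,\cF,(\cF_t)_{t\geq 0},\bP)$ satisfy the usual conditions, and let $\nu$ be a L\'evy measure on $\bR$. Let $J$ be an $(\cF_t)$-Poisson random measure on $\bR_+\times\bR^d\times\bR$ with intensity $dt\,dx\,\nu(dz)$, and let $\tJ$ be the compensated measure. Given $b\in\bR$, the noise is defined on bounded Borel sets by
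\begin{equation}
\label{def-L}
L(A)=b|A|+\int_{A\times\{|z|\leq 1\}}z\,\tJ(dt,dx,dz)+\int_{A\times\{|z|>1\}}z\,J(dt,dx,dz).
\end{equation}

For the heat equation driven by $L$, the basic existence theorem is due to Saint Loubert Bi\'e \cite{bie98}. Heavy-tailed noises were treated by stopping at the large jumps, in \cite{B14} on bounded domains and in \cite{chong17} on $\bR^d$. The paths of the solution were studied in \cite{CDH19}. For the linear multiplicative heat equation with positive jumps in dimension $2$, Berger, Chong and Lacoin \cite{BCL} showed that the optimal condition on the small jumps is
\begin{equation}
\label{log1}
\int_{\{|z|\leq 1\}}z^2\log(1/|z|)\,\nu(dz)<\infty.
\end{equation}

\medskip

We are concerned with the wave equation
\begin{equation}
\label{wave}
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}(t,x)=\Delta u(t,x)+\sigma(u(t,x))\dot L(t,x), & t>0,\ x\in\bR^d \quad (d\leq 2),\\[2mm]
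u(0,x)=u_0(x),\quad \dfrac{\partial u}{\partial t}(0,x)=v_0(x), & x\in\bR^d,
\end{cases}
\end{equation}
with a Lipschitz function $\sigma$. Its fundamental solution is
\[
G_t(x)=\frac12 1_{\{|x|<t\}}\quad\mbox{if }d=1,\qquad
G_t(x)=\frac{1}{2\pi\sqrt{t^2-|x|^2}}1_{\{|x|<t\}}\quad\mbox{if }d=2.
\]
The initial data are deterministic. We assume only that the free wave $w=G_t*v_0+\partial_t(G_t*u_0)$ is continuous on $\bR_+\times\bR^d$, as it is under the hypotheses of \cite{B23}. We write $P=(t,x)$ and $Q=(s,y)$ for space-time points, and $G(P)=G_t(x)$. A {\bf solution} of \eqref{wave} is a predictable random field $u$ such that, for every $P$,
\begin{equation}
\label{mild}
u(P)=w(P)+\int G(P-Q)\sigma(u(Q))L(dQ)\quad\mbox{a.s.}
\end{equation}
The integral is the one used in \cite{B23,chong17}, and requires no moments (see Appendix A). We call $u$ a {\bf weak solution} if its paths are locally integrable on $\bR_+\times\bR^d$ and, for every $f\in C_c^\infty(\bR^{1+d})$,
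\[
\int_{\bR_+\times\bR^d}(u-w)\,(\partial_t^2-\Delta)f\,dP=\int f\sigma(u)\,dL\quad\mbox{a.s.}
\]

Balan \cite{B23} constructed a solution of \eqref{wave} assuming that $\int_{|z|>1}|z|^q\nu(dz)<\infty$ for some $q>0$ and, if $d=2$, that
\begin{equation}
\label{power}
\int_{\{|z|\leq 1\}}|z|^p\nu(dz)<\infty\quad\mbox{for some }p<2.
\end{equation}
She also showed that this solution is c\`adl\`ag in $H^r_{\rm loc}(\bR^d)$, for $r<1/4$ if $d=1$ and for $r<-1$ if $d=2$. Jim\'enez \cite{J24} removed the condition on the large jumps by working inside a past light cone, and proved uniqueness among solutions with localized moment bounds. To our knowledge, \eqref{power} has remained the weakest condition available for the multiplicative equation in dimension $2$. For constant $\sigma$, the integrability criterion of Rajput and Rosi\'nski \cite{RR89} leads to \eqref{log1}. For $d\geq 3$, even the additive equation with symmetric stable noise has no random field solution \cite{DH19}.

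\medskip

Our first result identifies the exact condition in dimension $2$. It is not \eqref{log1}, but
\begin{equation}
\label{log2}
\int_{\{|z|\leq 1\}}z^2\log^2(1/|z|)\,\nu(dz)<\infty.
\end{equation}
Under \eqref{log2}, equation \eqref{wave} has a solution for every Lipschitz function $\sigma$. This solution is also a weak solution, and its paths are in $L^p_{\rm loc}$ for all $p<2$ (Theorem \ref{exist}). Conversely, suppose that $|\sigma|$ grows linearly, $\sigma(w)\not\equiv 0$ and \eqref{log2} fails. Then no solution is a weak solution with paths in $L^p_{\rm loc}$ for some $p>1$ (Theorem \ref{necess}). For bounded $\sigma$ with $\sigma(w)\not\equiv0$, a solution exists if and only if \eqref{log1} holds. Both statements are cases of one criterion, which involves the modulus of continuity of $\sigma$. We prove uniqueness in a class defined by a pathwise condition. This class contains {\em all} solutions if $d=1$, if $\sigma$ is bounded, or if the noise is $\alpha$-stable.

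The second logarithm has a geometric origin. The set $\{G>\lambda\}$ has locally a measure of order $\lambda^{-2}$, and this accounts for \eqref{log1}. Each jump of the noise puts a singularity of the same type into $u$, along a forward light cone. In \eqref{mild}, this cone crosses the backward cone of $P$, and the product of the two singularities has a tail of order $\lambda^{-2}\log\lambda$.

The $L^p$-estimates of \cite{B23,J24} are not available under \eqref{log2}: they need \eqref{power} if $p<2$, and $G\in L^2$ if $p=2$. We use instead the truncated moments $\bE(u^2\wedge\lambda^2)$, which we allow to grow like $\log\lambda$. A direct iteration would lose one more logarithm at every step. We avoid this by stopping at the large values of $z\sigma(u)$, and not only at those of $z$. The estimate then closes by Osgood's argument. The localization to a cone is taken from \cite{J24}. As in \cite{BL22,BCL}, the solution is a limit of solutions driven by noises without small jumps.

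\medskip

Our second result concerns the paths. We show that $u-w$ has a {\em continuous} modification in $H^r_{\rm loc}(\bR^d)$ for every $r<1-d/2$, that is, for $r<1/2$ if $d=1$ and $r<0$ if $d=2$. We also show that it leaves $H^{1-d/2}_{\rm loc}(\bR^d)$ once the noise has acted (Theorem \ref{paths}).

Section 2 treats existence and uniqueness, Section 3 the necessity of our conditions, and Section 4 the path properties. The appendices collect the facts on stochastic integrals and moments that we use. We denote by $(Q_i,Z_i)$, with $Q_i=(T_i,X_i)$, the atoms of $J$. Given a solution $u$, we let $a_i=Z_i\sigma(u(Q_i))$. We work in the cones
\[
K=K_T=\{(s,y);\ s\geq 0,\ s+|y|<T\}.
\]
If $P\in K$, then $G(P-\cdot)$ vanishes on $(\bR_+\times\bR^d)\setminus K$, and its non-zero values are bounded below by a constant $c_T>0$. The positive constants $c,C$ may change from line to line.

\section{Existence and uniqueness of solution}

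In this section, we construct the solution and prove that it is unique. We fix a concave non-decreasing function $\rho$ on $\bR_+$ such that $\rho(1)>0$, $\rho(v)\leq Cv$ and
\[
|\sigma(v)-\sigma(v')|\leq\rho(|v-v'|)\quad\mbox{for all }v,v'\in\bR.
\]
One can always take $\rho(v)=Cv$. If $\sigma$ is bounded, one can take $\rho(v)=C(v\wedge 1)$. For $\lambda\geq 1$ and $a\in\bR$, let
\[
W(\lambda)=1+(d-1)\log\lambda,\qquad h_\lambda(a)=a^2\wedge(\lambda|a|),\qquad
\psi(a)=\begin{cases}a^2W(1/|a|)&\mbox{if }|a|\leq 1,\\ |a|&\mbox{if }|a|>1,\end{cases}
\]
with $\psi(0)=0$.

\medskip

{\bf Assumption H.} Either $d=1$, or $d=2$ and
\[
\int_{\{|z|\leq 1\}}\int_1^\infty\big(\psi(z\rho(v))\wedge 1\big)\frac{dv}{v^3}\,\nu(dz)<\infty.
\]

We say that a solution $u$ is {\bf regular} if, for every $T>0$,
\begin{equation}
\label{regular}
\int_{K_T}\int_\bR\big(\psi(z\sigma(u(Q)))\wedge 1\big)\nu(dz)dQ<\infty\quad\mbox{a.s.}
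\end{equation}
Every solution satisfies \eqref{regular} with $a^2$ in place of $\psi(a)$, by Lemma \ref{decomp}. We will also use the function $\varphi(v)=\int_{|z|\leq 1}(z^2v^2\wedge 1)\nu(dz)$. If $d=2$, direct integration gives
\begin{equation}
\label{phi-psi}
\int_{\{|z|\leq 1\}}(\psi(zv)\wedge1)\nu(dz)\leq\int_0^1\varphi(\delta^{-1/2}v)d\delta\leq 2\int_{\{|z|\leq 1\}}(\psi(zv)\wedge1)\nu(dz).
\end{equation}

\begin{remark}
\label{rem-H}
{\rm
{\em (i)} Let $d=2$. For $|z|\leq 1$, we have $\int_1^\infty(\psi(zv)\wedge1)v^{-3}dv=\frac12z^2\log^2(e/|z|)$. So for $\rho(v)=Cv$, Assumption H is \eqref{log2}. For any $\rho$, it implies \eqref{log1}. It is equivalent to \eqref{log1} if $\int_1^\infty\rho(v)^2v^{-3}dv<\infty$. For $\sigma(v)=v\log^{-\beta}(e+|v|)$ with $0<\beta<1/2$, one can take $\rho(v)=2\int_0^v\log^{-\beta}(e+s)ds$, and the exponent of the logarithm in the condition is $2-2\beta$.

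{\em (ii)} Every solution is regular if $d=1$, or if $\sigma$ is bounded and \eqref{log1} holds. By \eqref{phi-psi}, the same is true if $\varphi(gv)\leq Cg^p\varphi(v)$ for some $p<2$ and all $g,v\geq 1$. This covers the $\alpha$-stable noises, for all $\alpha\in(0,2)$, and all finite measures $\nu$.

{\em (iii)} Under \eqref{power}, any solution with paths in $L^p_{\rm loc}$ is regular, since $\psi(a)\wedge1\leq C|a|^p$. In particular, the solutions of \cite{B23,J24} are regular.
}
\end{remark}

Let $\cQ$ be the class of continuous non-decreasing functions $\Phi$ on $\bR_+$ such that $\Phi(0)=0$ and $\Phi(v)/v^2$ is non-increasing. We extend them to $\bR$ as even functions. The class $\cQ$ contains $h_\lambda$, $\psi$, $\psi\wedge1$ and $\varphi$. If $\Phi\in\cQ$, then $\Phi\circ\rho\in\cQ$ and $\Phi(gv)\leq g^2\Phi(v)$ for $g\geq 1$. In particular, Assumption H is unaffected when $\rho$ is multiplied by a constant, and we may assume that
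\begin{equation}
\label{growth}
|\sigma(v)|\leq\rho(1+|v|)\quad\mbox{for all }v\in\bR.
\end{equation}

We now fix $T$. The following estimate is the main property of $G$ used in this section.

\begin{lemma}
\label{kernel}
Let $k_\lambda(g,a)=(|a|\vee1)\,h_\lambda\big(g(|a|\wedge1)\big)$. For $t\leq T$, $\lambda\geq 1$ and $a\in\bR$,
\[
\int_{\bR^d}k_\lambda(G_t(x),a)dx\leq C_TW(\lambda)\psi(a).
\]
\end{lemma}

\begin{proof}
It suffices to consider $0<a\leq 1$. The case $d=1$ is clear. If $d=2$, the change of variable $g=G_t(x)$ gives
\[
\int_{\bR^2}h_\lambda(aG_t(x))dx=\frac1{2\pi}\int_{1/(2\pi t)}^\infty h_\lambda(ag)\frac{dg}{g^3}\leq\frac{a^2}{2\pi}\Big(1+\log_+\frac{2\pi t\lambda}{a}\Big).\qedhere
\]
\end{proof}

Random fields on $K$ are extended by $0$ outside $K$. For such a field $D$ and a stopping time $\tau$ with values in $[0,\infty]$, we write $D^\tau(t,x)=D(t,x)1_{\{t\leq\tau\}}$. For $q\in\{1,\infty\}$, we define
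\[
[D]_{q,t}^2=\sup_{s\leq t}\ \sup_{\lambda\geq1}\ \frac{1}{W(\lambda)}\big\|\bE\big(D(s,\cdot)^2\wedge\lambda^2\big)\big\|_q,
\]
where $\|\cdot\|_1$ is the norm of $L^1(\bR^d)$ and $\|\cdot\|_\infty$ is the supremum over all of $\bR^d$. We will use $q=\infty$ for existence and $q=1$ for uniqueness. The functional $[\,\cdot\,]_{q,t}$ is monotone in $|D|$ and countably subadditive.

\begin{lemma}
\label{compare}
Let $M=[D]_{q,s}^2$. For any $\Phi\in\cQ$ and $\delta\in(0,1]$,
\[
\|\bE\Phi(D(s,\cdot))\|_q\leq C_T\left\{(\delta^2+M)\frac{\Phi(\delta)}{\delta^2}+(d-1)M\int_1^\infty\Phi(v)\frac{dv}{v^3}\right\},
\]
the last term being absent if $d=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{mixture} and monotone convergence, it is enough to consider $\Phi(v)=v^2\wedge\lambda^2$ with $0<\lambda<\infty$. If $\lambda\leq\delta$, the left side is at most $C_T\lambda^2=C_T\Phi(\delta)$. If $\lambda>\delta$, it is at most $MW(\lambda\vee1)$, while $\Phi(\delta)=\delta^2$ and $\int_1^\infty\Phi(v)v^{-3}dv\geq\log_+\lambda$.
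\end{proof}

Fix $R\geq1$, and let $\theta$ be the first time at which $J$ has an atom in $K\times\{|z|>R\}$. Then $\bP(\theta<\infty)\leq|K|\,\nu(|z|>R)$. On $K$ and before time $\theta$, the noise consists of the compensated jumps in $[-R,R]$ and the drift $b_R=b+\int_{1<|z|\leq R}z\nu(dz)$. For a Borel set $E\subset[-R,R]$ and $b'\in\{0,b_R\}$, we consider the operator
\[
I(Y)(P)=I_{E,b'}(Y)(P)=\int_{K\times E}G(P-Q)Y(Q)z\,\tJ(dQ,dz)+b'\int_KG(P-Q)Y(Q)dQ,
\]
always in a jointly measurable version. We associate with $(E,b')$ the objects
\[
m=\nu|_E+\delta_{b'},\quad\Psi(v)=\int\psi(zv)m(dz),\quad\gamma=\Psi(\rho(1))+(d-1)\int_1^\infty\Psi(\rho(v))\frac{dv}{v^3}.
\]

Suppose that Assumption H holds. Since $\rho(v)\leq Cv$, we have
\[
\int_1^\infty|z|\rho(v)1_{\{|z|\rho(v)>1\}}v^{-3}dv\leq Cz^2.
\]
Hence $\gamma\leq C$, uniformly in $(E,b')$. By dominated convergence, there are numbers $\gamma_n\to0$ such that
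\begin{equation}
\label{gamma-n}
\gamma\leq\gamma_n\quad\mbox{if }E\subset[-1/n,1/n]\mbox{ and }b'=0.
\end{equation}
Moreover $\Psi(\rho(\delta))\leq C\delta^2\log(e/\delta)$ for $\delta\leq1$; if $d=2$, this follows from \eqref{log1}. We let
\[
\omega(M)=\min\big\{M(1+\log_+(1/M)),\ \gamma(1+M)\big\},\qquad \omega(0)=0.
\]
The next lemma is the key estimate. Its constants depend only on $T,R,b,\nu$ and $\rho$.

\begin{lemma}
\label{linear}
Suppose that Assumption H holds. Let $D,Y$ be predictable fields on $K$ with $|Y|\leq\rho(|D|)$. Let $\tau_0$ be a stopping time and $A_t=\int_{K\cap\{s\leq t\wedge\tau_0\}}\Psi(Y(Q))dQ$.

(a) If $[D^{\tau_0}]_{q,T}<\infty$, then $A_T<\infty$ a.s. The condition
\begin{equation}
\label{defined}
\int_K\int h_1\big(G(P-Q)zY^{\tau_0}(Q)\big)m(dz)dQ<\infty\quad\mbox{a.s.},
\end{equation}
under which $I(Y^{\tau_0})(P)$ is defined, holds for every $t$ and almost every $x$ if $A_T<\infty$ a.s. It holds for every $P\in K$ if $[D^{\tau_0}]_{\infty,T}<\infty$.

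(b) Suppose that $A_T<\infty$ a.s., and let
\begin{equation}
\label{def-tau}
\tau=\tau_0\wedge\inf\{t;A_t\geq1\}\wedge\inf\{T_i;\ Q_i\in K,\ Z_i\in E,\ |Z_iY(Q_i)|>1\}.
\end{equation}
Then, for $t\leq T$,
\[
[I(Y)^\tau]_{q,t}^2\leq C\int_0^t\omega\big([D^\tau]_{q,s}^2\big)ds,\qquad
\bP(\tau<\tau_0)\leq C\int_0^T\omega\big([D^\tau]_{q,s}^2\big)ds.
\]

(c) In the setting of (b), $[I(Y)^\tau]_{q,T}$ is finite if $q=1$. It is also finite if $q=\infty$, $\nu(E)<\infty$ and $\sup_K\bE|Y|<\infty$.
\end{lemma}

\begin{proof}
For a stopping time $\zeta\leq\tau_0$, let
\[
\Theta_\lambda^\zeta(P)=\bE\int_K\int k_\lambda\big(G(P-Q),zY^\zeta(Q)\big)m(dz)dQ.
\]
For every $g\geq0$, $k_\lambda(g,\cdot)$ belongs to $\cQ$, and so does $\Phi_g(v)=\int k_\lambda(g,z\rho(v))m(dz)$. We have
\[
\Theta_\lambda^\zeta(t,x)\leq\int_0^t\int_{\bR^d}\bE\,\Phi_{G_{t-s}(y)}\big(D^\zeta(s,x-y)\big)dy\,ds.
\]
We take the norm $\|\cdot\|_q$ in $x$ inside the integrals and apply Lemma \ref{compare}. By Lemma \ref{kernel}, $\int\Phi_{G_{t-s}(y)}(v)dy\leq CW(\lambda)\Psi(\rho(v))$. So the contribution of time $s$ is at most
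\[
CW(\lambda)\Big\{(\delta^2+M)\delta^{-2}\Psi(\rho(\delta))+\gamma M\Big\},\qquad M=[D^\zeta]_{q,s}^2,
\]
for any $\delta\in(0,1]$. We choose either $\delta=1$ or $\delta^2=M\wedge1$ (letting $\delta\to0$ if $M=0$). This gives the first of the two inequalities
\begin{equation}
\label{Theta}
\|\Theta^\zeta_\lambda(t,\cdot)\|_q\leq CW(\lambda)\int_0^t\omega\big([D^\zeta]_{q,s}^2\big)ds,\qquad
\bE A_\zeta\leq C\int_0^T\omega\big([D^\zeta]_{q,s}^2\big)ds.
\end{equation}
The second follows in the same way from Lemma \ref{compare}, with $\Phi=\Psi\circ\rho$.

(a) If $g=0$ or $g\geq c_T$, then $h_1(ga)\leq Ck_1(g,a)$. So by Lemma \ref{kernel}, the $dx$-integral of the expression in \eqref{defined} is at most $CA_T$. The remaining assertions follow from \eqref{Theta} with $\zeta=\tau_0$.

(b) Let $a(Q,z)=zY^\tau(Q)$ and write $G$ for $G(P-Q)$. On $\{t\leq\tau\}$, $J$ has no atom in $K\times E$ with $s<t$ and $|a|>1$. Hence, on this event,
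\begin{align*}
I(Y)(P)&=\int_{K\times E}Ga1_{\{|a|\leq1\}}d\tJ+\int_KG\,(a1_{\{|a|\leq1\}})(Q,b')dQ\\
&\quad+\int_KG\left\{(a1_{\{|a|>1\}})(Q,b')-\int_Ea1_{\{|a|>1\}}\nu(dz)\right\}dQ.
\end{align*}
We apply Lemma \ref{huber}.(a) to the first term, and Lemma \ref{huber}.(b), with the measure $1_KdQ$, to the second. The third term is the integral of $G$ against a signed measure whose variation is dominated by $\int|a|1_{\{|a|>1\}}m(dz)\,dQ$. The total mass of the latter is at most $A_\tau\leq1$, so Lemma \ref{huber}.(b) applies again. Altogether,
\begin{equation}
\label{pointwise}
\bE\big(I(Y)^\tau(P)^2\wedge\lambda^2\big)\leq C\,\Theta^\tau_\lambda(P).
\end{equation}
If $\tau<\tau_0$, then either $A_\tau=1$, or $J$ has an atom in $K\times E$ with $|a|>1$. Each of these events has probability at most $\bE A_\tau$, since $1_{\{|a|>1\}}\leq\psi(a)$. Both claims now follow from \eqref{Theta}.

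(c) We use \eqref{pointwise}. By Lemma \ref{kernel}, $\|\Theta^\tau_\lambda(t,\cdot)\|_1\leq CW(\lambda)\bE A_\tau\leq CW(\lambda)$. For $q=\infty$, we use the bound $k_\lambda(g,a)\leq(1+|a|)h_\lambda(g)$ and Lemma \ref{kernel} with $a=1$.
\end{proof}

The following stability result will give the a priori bound, the convergence of the approximations, and uniqueness.

\begin{lemma}
\label{stable}
Suppose that Assumption H holds. For every $\e>0$, there is $\e'>0$, depending only on $\e,T,R,b,\nu,\rho$, with the following property. Let $D,Y,\tau_0,\tau$ be as in Lemma \ref{linear}.(b), in one of the two cases of Lemma \ref{linear}.(c). Suppose that
\[
|D(P)|\leq|f(P)|+|I(Y)(P)|\quad\mbox{a.s. on }\{t\leq\tau_0\},
\]
for every $P\in K$ if $q=\infty$, and for every $t$ and almost every $x$ if $q=1$. If $[f^{\tau_0}]_{q,T}\leq\e'$, then
\[
[D^\tau]_{q,T}\leq\e\quad\mbox{and}\quad\bP(\tau<\tau_0)\leq\e.
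\]
\end{lemma}

\begin{proof}
By Lemma \ref{linear}, the non-decreasing function $M(t)=[D^\tau]_{q,t}^2$ is finite and satisfies
\[
M(t)\leq2\e'^2+C\int_0^t\omega_0(M(s))ds,\qquad\omega_0(v)=v(1+\log_+(1/v)).
\]
The function $\omega_0$ is increasing. So Bihari's inequality \cite{bihari} gives $\int_{2\e'^2}^{M(T)}dv/\omega_0(v)\leq CT$. Since $1/\omega_0$ is not integrable at $0$, $M(T)$ is bounded by a quantity which tends to $0$ with $\e'$. The bound on $\bP(\tau<\tau_0)$ follows from Lemma \ref{linear}.(b).
\end{proof}

Next, we give the basic properties of regular solutions. Let $\check G\chi(Q)=\int G(P-Q)\chi(P)dP$. For $\chi\in C_c^\infty(\bR^{1+d})$, the function $\check G\chi$ is smooth, its restriction to $\{s\geq0\}$ has compact support, and $(\partial_t^2-\Delta)\check G\chi=\check G(\partial_t^2-\Delta)\chi=\chi$. So a solution with locally integrable paths is a weak solution if and only if
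\begin{equation}
\label{weak}
\int_{\bR_+\times\bR^d}\chi\,(u-w)\,dP=\int\check G\chi\,\sigma(u)\,dL\quad\mbox{a.s.}
\end{equation}
for all such $\chi$. By mollification and dominated convergence, \eqref{weak} then holds for all bounded Borel functions $\chi$ with bounded support.

\begin{lemma}
\label{reg-lem}
Let $u$ be a regular solution (Assumption H is not required). There are stopping times $\zeta_N$, a.s. infinite for $N$ large enough, such that $[u^{\zeta_N}]_{1,T}<\infty$. The paths of $u$ are in $L^p_{\rm loc}$ for all $p<2$, and $u$ is a weak solution. For every $t$ and $\chi\in C_c^\infty(\bR^d)$,
\begin{equation}
\label{weak-t}
\int_{\bR^d}\chi(x)(u-w)(t,x)dx=\int(G_{t-s}*\chi)(y)\sigma(u(s,y))L(ds,dy)\quad\mbox{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_1$ and $\pi=\pi_1$ be given by Lemma \ref{decomp}. By \eqref{regular}, $\iint\psi(\alpha)\,d\nu\,dQ<\infty$ a.s. By Lemma \ref{kernel} and Fubini's theorem, for every $t$ and almost every $x$ with $P\in K$, the function $G(P-\cdot)$ is admissible in \eqref{decomp-eq}. Thus,
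\[
u(P)=w(P)+\int G(P-Q)\alpha\,d\tJ+\int G(P-Q)\pi(dQ).
\]
Let $\zeta_N$ be the first time $t$ at which $\iint_{\{s\leq t\}}\psi(\alpha)\,d\nu\,dQ+|\pi|(\{s\leq t\})\geq N$. On $\{t\leq\zeta_N\}$, we have $|\pi|(\{s<t\})\leq N$. Lemmas \ref{huber} and \ref{kernel} then give $[u^{\zeta_N}]_{1,T}^2\leq CN^2$. The $L^p$-property follows from Lemma \ref{compare} with $\Phi(v)=v^p$.

Finally, split $G(P-Q)\alpha1_{\{s\leq\zeta_N\}}$ according to whether its modulus is at most $1$ or not. By Lemma \ref{kernel}, the first part is square integrable and the second is integrable for $d\bP\,dx\,dQ\,d\nu$, uniformly in $t\leq T$. So the classical $L^2$ and $L^1$ stochastic Fubini theorems allow us to integrate the last display against $\chi(x)dx$ or $\chi(P)dP$. Taking $T$ large and using \eqref{decomp-eq} again, we obtain \eqref{weak-t} and \eqref{weak}.
\end{proof}

We can now prove the main result of this section.

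\begin{theorem}
\label{exist}
Suppose that Assumption H holds. Then equation \eqref{wave} has a regular solution $u$. It is a weak solution, with paths in $L^p_{\rm loc}$ for all $p<2$. Any regular solution $u'$ satisfies $u'(P)=u(P)$ a.s., for every $P$. Moreover, there are stopping times $\tau_N\uparrow\infty$ a.s. such that
\begin{equation}
\label{moments}
\sup_{(t,x)\in K_T}\bE\big[(u(t,x)^2\wedge\lambda^2)1_{\{t\leq\tau_N\}}\big]\leq C_{N,T}W(\lambda)\quad\mbox{for all }N,T\mbox{ and }\lambda\geq1.
\end{equation}
In particular, $\sup_{K_T}\bE[|u(t,x)|^p1_{\{t\leq\tau_N\}}]<\infty$ for all $p<2$, and also for $p=2$ if $d=1$.
\end{theorem}

\begin{proof}
In Steps 1--5, we write $[\,\cdot\,]=[\,\cdot\,]_{\infty,T}$ and
\[
\|D\|_{(T)}=\inf_\tau\big\{\bP(\tau<\infty)+[D^\tau]\big\},
\]
where $D$ is restricted to $K_T$ and $\tau$ runs over all stopping times. This functional is subadditive. If $\|D_n\|_{(T)}\to0$, then $D_n(P)\to0$ in probability for every $P\in K_T$.

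\medskip

{\em Step 1. (Approximation)} Let $L_n$ be obtained by restricting both integrals in \eqref{def-L} to $1/n<|z|\leq n$. This is a signed measure whose variation has compensator $C_n\,dQ$. Since $\int G_t(x)dx=t$, the Picard iterations for \eqref{mild} with noise $L_n$ converge in $L^1(\Omega)$ at a factorial rate, uniformly on each cone. Their limit is a predictable solution $u_n$ with $\sup_K\bE|u_n|<\infty$. For $n\geq R$ and $P\in K$,
\begin{equation}
\label{un}
u_n(P)=w(P)+I_{E_n,b_R}(\sigma(u_n))(P)\quad\mbox{on }\{t\leq\theta\},\qquad E_n=\{1/n<|z|\leq R\}.
\end{equation}

{\em Step 2. (A priori bound)} Fix $\e\in(0,1)$, and choose $R$ such that $\bP(\theta<\infty)\leq\e$. For $N\geq1$, let
\[
D=(1+|u_n|)/N,\qquad Y=\sigma(u_n)/N,\qquad f=(1+|w|)/N.
\]
By \eqref{growth} and concavity, $|Y|\leq\rho(ND)/N\leq\rho(D)$. Choose $N$ so large that $[f]\leq\e'$; this choice does not depend on $n$. Lemma \ref{stable} with $\tau_0=\theta$ gives stopping times $\theta_n\leq\theta$ such that
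\begin{equation}
\label{apriori}
\bP(\theta_n<\infty)\leq2\e\quad\mbox{and}\quad[(1+|u_n|)^{\theta_n}]\leq N\quad\mbox{for all }n\geq R.
\end{equation}

{\em Step 3. (Cauchy property)} For $n'>n\geq R$, we have on $\{t\leq\theta\}$
\[
u_{n'}-u_n=f+I_{E_n,b_R}\big(\sigma(u_{n'})-\sigma(u_n)\big),\qquad f=I_{E_{n'}\setminus E_n,0}(\sigma(u_{n'})).
\]
We apply Lemma \ref{linear}.(b) to $f$, with $D=1+|u_{n'}|$ and $\tau_0=\theta_{n'}$. By \eqref{gamma-n} and \eqref{apriori}, there is a stopping time $\tau'\leq\theta_{n'}$ with
\[
[f^{\tau'}]^2+\bP(\tau'<\theta_{n'})\leq C\gamma_n(1+N^2).
\]
For $n$ large, the right side is less than $\e\wedge\e'^2$. Lemma \ref{stable}, with $D=u_{n'}-u_n$ and $\tau_0=\tau'$, then gives $\|u_{n'}-u_n\|_{(T)}\leq5\e$. So $(u_n)$ is a Cauchy sequence for $\|\cdot\|_{(T)}$, for every $T$.

\medskip

{\em Step 4. (The limit)} Choose $n_k\uparrow\infty$ and stopping times $\zeta_k$ such that
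\[
\bP(\zeta_k<\infty)+[(u_{n_{k+1}}-u_{n_k})^{\zeta_k}]\leq2^{-k},
\]
the bracket being computed on $K_k$. Then $u_{n_k}(P)$ converges a.s., for every $P$. Let $u$ be the limit where it exists, and $0$ elsewhere. This field is predictable. Stopping at $\inf_{j\geq k}\zeta_j$, we see that $\|u-u_{n_k}\|_{(T)}\leq2^{1-k}$ for $k\geq T$. Hence $\|u-u_n\|_{(T)}\to0$.

Together with \eqref{apriori}, this shows that for all integers $i,j\geq1$ there is a stopping time $\tau_{i,j}$ such that $\bP(\tau_{i,j}<\infty)\leq2^{-i-j}$ and $[u^{\tau_{i,j}}]<\infty$ on $K_j$. The times $\tau_N=\inf_{i\geq N,j\geq1}\tau_{i,j}$ are non-decreasing in $N$, and satisfy \eqref{moments} and $\bP(\tau_N<\infty)\leq2^{1-N}$. The bound for the $p$-th moments follows from Lemma \ref{compare}.

\medskip

{\em Step 5. (The equation)} We apply Lemma \ref{linear}.(a) with $E=[-R,R]$, $D=1+|u|$, $Y=\sigma(u)$ and $\tau_0=\tau_N$, and let $N\to\infty$. This shows that \eqref{regular} holds. Together with the first moment bound, it also shows that $G(P-\cdot)\sigma(u)$ satisfies \eqref{suff}, and is therefore integrable, for every $P$. By \eqref{un}, on $\{t\leq\theta\}$,
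\begin{align*}
&w(P)+\int G(P-Q)\sigma(u(Q))L(dQ)-u_n(P)\\
&\qquad=I_{E_n,b_R}\big(\sigma(u)-\sigma(u_n)\big)(P)+I_{[-1/n,1/n],0}(\sigma(u))(P).
\end{align*}
By Lemma \ref{linear}.(b), both terms on the right tend to $0$ in probability. For the first, we use $\|u-u_n\|_{(T)}\to0$. For the second, we use \eqref{moments} and \eqref{gamma-n}. Letting $R\to\infty$, we obtain \eqref{mild}. So $u$ is a regular solution, and Lemma \ref{reg-lem} applies to it.

\medskip

{\em Step 6. (Uniqueness)} Let $u,u'$ be regular solutions. We take $q=1$, $E=[-R,R]$ and $b'=b_R$. By Lemmas \ref{reg-lem} and \ref{linear}.(a), $\int_K\{|\sigma(u)|+\Psi(\sigma(u))\}dQ<\infty$ a.s., and the same holds for $u'$. Hence, for every $t$ and almost every $x$,
\[
u(P)-u'(P)=I\big(\sigma(u)-\sigma(u')\big)(P)\quad\mbox{on }\{t\leq\theta\}.
\]
We apply Lemma \ref{stable} with $f=0$ and $\tau_0=\theta$. The stopping time \eqref{def-tau} does not depend on $\e$. So $\tau=\theta$ a.s., and $[(u-u')^\theta]_{1,T}=0$. Since $R$ and $T$ are arbitrary, $u=u'$ almost everywhere for $d\bP\,dQ$. The right sides of \eqref{mild} for $u$ and $u'$ then agree a.s., for every $P$.
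\end{proof}

\section{Necessity of the conditions}

In this section, $d=2$. We assume that $\sigma(w)\not\equiv0$, since otherwise $w$ itself is a solution for every $\nu$. Then, for any solution $u$,
\begin{equation}
\label{nontrivial}
\sigma(u)\ \mbox{does not vanish almost everywhere for }d\bP\,dQ.
\end{equation}
Indeed, if it did, \eqref{mild} would give $u=w$, and $\sigma(w)$ is continuous. The filtration is arbitrary, so solutions need not be functions of the noise.

We begin with an elementary fact.

\begin{lemma}
\label{density}
Let $\mu\geq0$ be integrable on $(0,T)$ and not zero almost everywhere. There is $t\in(0,T)$ such that, for every non-increasing $k:(0,\infty)\to[0,\infty]$,
\[
\int_0^tk(t-t')\mu(t')dt'<\infty\quad\mbox{implies}\quad\int_0^1k(\delta)d\delta<\infty.
\]
\end{lemma}

\begin{proof}
Let $t$ be a Lebesgue point with $\mu(t)>0$. Then $\int_{t-\delta}^t\mu\geq c\delta$ for all $\delta$ up to some $\delta_0>0$. Integrating over the level sets of $k$, we see that the first integral is at least $c\int_0^{\delta_0}k$.
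\end{proof}

The main step is to show that the singularity created by a jump cannot be cancelled by the rest of the solution. We examine $u$ along light rays. For $T>3$, let $\cL$ be the set of pairs $\ell=(t',\vartheta)$, where $T-1<t'<T$ and $\vartheta$ is a unit vector in $\bR^2$. We equip it with the measure $d\ell=dt'd\vartheta$. The ray $\ell$ is
\[
Q_\ell(s)=\big(s,(t'-s)\vartheta\big),\qquad s\in S_\ell=(0,t'-1).
\]
In these coordinates, $dQ=(t'-s)\,ds\,d\ell$, and $1\leq t'-s\leq T$.

\begin{lemma}
\label{rays}
Suppose that $\nu\neq0$. Let $u$ be a solution which is also a weak solution, with paths in $L^p_{\rm loc}$ for some $p>1$. There exist $T>3$, constants $c,\e_0>0$ and a set $\cL_0\subset\cL$ of positive measure such that
\[
\bE\left[1_{\Omega'}\int_{S_\ell}\Phi\big(u(Q_\ell(s))\big)ds\right]\geq c\int_1^\infty\Phi(v)\frac{dv}{v^3}
\]
for all $\ell\in\cL_0$, all $\Phi\in\cQ$ and all events $\Omega'$ with $\bP(\Omega')\geq1-\e_0$.
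\end{lemma}

\begin{proof}
By \eqref{nontrivial} and the compensation formula, there are $T>3$ and $\beta>0$ for which the event
\[
\Omega_0=\{|a_i|>\beta\mbox{ for some }i\mbox{ with }Q_i\in K_{T-3}\}
\]
has probability $p_0>0$.

\medskip

{\em Step 1. (The kernel on a ray)} For $Q'=(s',y')\in K$, let $g_{\ell,Q'}(s)=G(Q_\ell(s)-Q')$. This function vanishes on $S_\ell$ unless
\begin{equation}
\label{relevant}
s'+|y'|<t'\quad\mbox{and}\quad s'<t'-1.
\end{equation}
Under \eqref{relevant}, we have $(s-s')^2-|(t'-s)\vartheta-y'|^2=2\kappa(s-s_*)$, where
\[
\kappa=t'-s'-\vartheta\cdot y'\in(0,2T],\qquad s_*=s_*(Q')=t'-\frac{(t'-s')^2-|y'|^2}{2\kappa}.
\]
Taking $s=s'$ shows that $s_*\geq s'$. Let $j_\ell(Q')=\kappa^{-1/2}$ under \eqref{relevant}, and $j_\ell(Q')=0$ otherwise. Then
\begin{equation}
\label{g-ray}
g_{\ell,Q'}(s)=\frac{j_\ell(Q')}{2\pi\sqrt2}\,(s-s_*)^{-1/2}1_{\{s>s_*\}},\qquad s\in S_\ell.
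\end{equation}
Since $\kappa\leq t'-s'+|y'|$, we have $t'-s_*\geq(t'-s'-|y'|)/2$. Thus $s_*<t'-1$ whenever $Q'\in K_{T-3}$. Under \eqref{relevant}, we also have
\[
\int\kappa^{-1}d\vartheta=2\pi\big((t'-s')^2-|y'|^2\big)^{-1/2}\leq2\pi(t'-s'-|y'|)^{-1/2}.
\]
Therefore,
\begin{equation}
\label{j-bound}
\int_{\cL}j_\ell(Q')^2d\ell\leq4\pi\sqrt T\quad\mbox{for all }Q'\in K.
\end{equation}

For $\e\in\{1/2,1/3,\ldots\}$ and $f\in L^1(S_\ell)$, define
\[
\cA_\e f(s)=\frac1\e\int_{(s-\e)\vee0}^sf(s'')ds'',\qquad\cN_\e(f)=\frac{\|\cA_\e f\|_{L^2(S_\ell)}}{\sqrt{\log(1/\e)}}.
\]
The image under $\cA_\e$ of $(s-s_*)^{-1/2}1_{\{s>s_*\}}$ vanishes for $s\leq s_*$. It is at most $2((s-s_*)\vee\e)^{-1/2}$ for $s>s_*$, and at least $(s-s_*)^{-1/2}$ for $s\geq s_*+\e$. In particular,
\begin{equation}
\label{N-bound}
\cN_\e(g_{\ell,Q'})\leq Cj_\ell(Q').
\end{equation}

{\em Step 2. (The equation on a ray)} Let $\eta\in\{1,1/2,1/3,\ldots\}$, and let $\alpha_\eta,B_\eta$ be given by Lemma \ref{decomp}. We claim that for almost every $\ell$, almost surely,
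\begin{equation}
\label{ray-eq}
\cA_\e\big((u-w)\circ Q_\ell\big)=\int\cA_\e g_{\ell,Q'}\,\alpha_\eta\,d\tJ+\int\cA_\e g_{\ell,Q'}\,B_\eta(Q')dQ'+\sum_{Q_i\in K,\,|a_i|>\eta}a_i\cA_\e g_{\ell,Q_i}.
\end{equation}
By \eqref{j-bound} and \eqref{N-bound}, $\cA_\e g_{\ell,Q'}$ is bounded in $L^2(ds\,d\ell)$, uniformly in $Q'$. So the right side is defined as an element of this space. Let $\xi(\ell,s)$ be bounded and measurable. The functional $F\mapsto\iint\xi\,\cA_\e(F\circ Q_\ell)\,ds\,d\ell$ has the form $\int\chi F\,dQ$, with $\chi$ bounded and vanishing outside $K$. Moreover, $\check G\chi(Q')=\iint\xi\,\cA_\e g_{\ell,Q'}\,ds\,d\ell$. By \eqref{weak} and \eqref{decomp-eq}, the two sides of \eqref{ray-eq} have a.s. the same integral against $\xi$. The claim follows by using a countable determining family of functions $\xi$, and Fubini's theorem.

\medskip

{\em Step 3. (No cancellation)} By \eqref{j-bound} and Fubini's theorem, for almost every $\ell$, the integrals
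\[
\iint j_\ell^2\alpha_1^2\,d\nu\,dQ',\qquad\int j_\ell|B_\eta|dQ',\qquad\int_{S_\ell}|u(Q_\ell(s))|^pds
\]
are a.s. finite. We fix such a ray, for which \eqref{ray-eq} also holds for all $\e$ and $\eta$. We estimate the $L^2(S_\ell)$-norms of the three terms in \eqref{ray-eq}, divided by $\sqrt{\log(1/\e)}$.

For the first term, note that $\iint j_\ell^2\alpha_\eta^2\,d\nu\,dQ'\to0$ a.s. as $\eta\to0$. By \eqref{N-bound} and \eqref{lenglart}, its normalized norm tends to $0$ in probability as $\eta\to0$, uniformly in $\e$.

In the second term, the region $\{|B_\eta|\leq n\}$ contributes a function bounded by $nT^2$. The remainder has normalized norm at most $C\int j_\ell|B_\eta|1_{\{|B_\eta|>n\}}dQ'$. Since $n$ is arbitrary, the normalized norm of this term tends to $0$ a.s. as $\e\to0$, for fixed $\eta$. Likewise, $\cN_\e(w\circ Q_\ell)\to0$.

The third term is a finite sum. Each level set of $s_*$ lies on the surface of a cone, and so has measure zero. Hence the numbers $s_*(Q_i)$ are a.s. distinct. Let $\eta<\beta$. On $\Omega_0$, choose $i$ with $Q_i\in K_{T-3}$ and $|a_i|>\beta$. Near $s_*(Q_i)$, all the other functions $g_{\ell,Q_k}$ in the sum are bounded. By \eqref{g-ray}, the lower limit of the normalized norm as $\e\to0$ is therefore at least $|a_i|j_\ell(Q_i)/(2\pi\sqrt2)\geq\beta/(4\pi\sqrt T)=:2c_0$.

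Letting first $\e\to0$ and then $\eta\to0$, we conclude that
\begin{equation}
\label{no-cancel}
\liminf_{\e\to0}\bP\big(\cN_\e(u\circ Q_\ell)\geq c_0\big)\geq p_0.
\end{equation}

{\em Step 4. (Truncation)} The operator $\cA_\e$ is a contraction on $L^2$, and has norm at most $\e^{-1/2}$ from $L^1$ to $L^2$. Since $|f|\leq(|f|\wedge\lambda)+\lambda^{1-p}|f|^p$,
\[
\|\cA_\e f\|_{L^2}\leq\big\||f|\wedge\lambda\big\|_{L^2}+\e^{-1/2}\lambda^{1-p}\|f\|_{L^p}^p.
\]
We take $f=u\circ Q_\ell$ and $1/\e=\lfloor\lambda^{2(p-1)}\rfloor$. The last term then stays bounded as $\lambda\to\infty$. By \eqref{no-cancel}, there is $c_1>0$ such that, for almost every $\ell$,
\[
\bP\left(\int_{S_\ell}\big(u(Q_\ell(s))^2\wedge\lambda^2\big)ds\geq c_1\log\lambda\right)\geq\frac{p_0}2\quad\mbox{for all integers }\lambda\geq\lambda_0(\ell).
\]
Let $\cL_0$ be a set of positive measure on which the same integer $\lambda_0\geq2$ can be used, and let $\e_0=p_0/4$.

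Consider $\Phi(v)=v^2\wedge\lambda^2$. The integral $\int_1^\infty\Phi(v)v^{-3}dv$ equals $\frac12+\log\lambda$ if $\lambda\geq1$, and is always at most $\lambda^2/2$. The required inequality follows for integers $\lambda\geq\lambda_0$, and then for all $\lambda\in[\lambda_0,\infty]$ by monotonicity. For $\lambda<\lambda_0$, it follows from $v^2\wedge\lambda^2\geq(\lambda/\lambda_0)^2(v^2\wedge\lambda_0^2)$. Lemma \ref{mixture} extends it to all $\Phi\in\cQ$.
\end{proof}

\begin{theorem}
\label{necess}
Suppose that $d=2$ and $\sigma(w)\not\equiv0$.

(a) If equation \eqref{wave} has a solution, then \eqref{log1} holds.

(b) Suppose in addition that $\rho(|v|)\leq C(1+|\sigma(v)|)$ for all $v\in\bR$. The following are equivalent:
\begin{itemize}
\item[(i)] Assumption H holds;
\item[(ii)] equation \eqref{wave} has a regular solution;
\item[(iii)] equation \eqref{wave} has a solution which is also a weak solution, with paths in $L^p_{\rm loc}$ for some $p>1$.
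\end{itemize}
\end{theorem}

\begin{proof}
In both parts, we use a point $P=(t,0)$ with $t<T$. If $t'=s+|y|<t$, then
\begin{equation}
\label{G-lower}
G(P-Q)\geq c(t-t')^{-1/2},
\end{equation}
where $c$ depends only on $T$.

(a) By \eqref{nontrivial}, there are $T$, $\beta>0$ and a set $U\subset K_T$ of positive measure such that $\bP(|\sigma(u(Q))|\geq\beta)\geq2\beta$ for $Q\in U$. Let $\mu$ be the density of the image of $1_UdQ$ under the map $Q\mapsto s+|y|$, and choose $t$ by Lemma \ref{density}. By \eqref{nec}, the variable $F=\int\varphi(G(P-Q)\sigma(u(Q)))dQ$ is a.s. finite. Choose $M$ with $\bP(F>M)\leq\beta$. By \eqref{G-lower},
\[
M\geq\bE[F1_{\{F\leq M\}}]\geq\beta\int_0^t\varphi\big(c\beta(t-t')^{-1/2}\big)\mu(t')dt'.
\]
Hence $\int_0^1\varphi(\delta^{-1/2})d\delta<\infty$. By \eqref{phi-psi}, this is \eqref{log1}.

(b) Theorem \ref{exist} shows that (i) implies (ii), and Lemma \ref{reg-lem} shows that (ii) implies (iii). Assume (iii). We may suppose that $\nu\neq0$. Let $T,\e_0,\cL_0$ be given by Lemma \ref{rays}. Let $\mu(t')$ be the measure of $\{\vartheta;(t',\vartheta)\in\cL_0\}$, and choose $t$ by Lemma \ref{density}. By the hypothesis on $\sigma$,
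\[
F:=\int\varphi\big(G(P-Q)\rho(|u(Q)|)\big)dQ\leq C\int\Big\{\varphi(G(P-Q))+\varphi\big(G(P-Q)\sigma(u(Q))\big)\Big\}dQ.
\]
The integral of the first term is finite by part (a) and Lemma \ref{kernel}. That of the second is a.s. finite by \eqref{nec}. Choose $M$ with $\bP(F>M)\leq\e_0$.

We restrict the integral defining $F$ to the rays in $\cL_0$ with $t'<t$, and use \eqref{G-lower}. On each ray, we apply Lemma \ref{rays} with $\Omega'=\{F\leq M\}$ and $\Phi(v)=\varphi((t-t')^{-1/2}\rho(v))$. This gives
\[
M\geq\bE[F1_{\{F\leq M\}}]\geq c\int_0^tk(t-t')\mu(t')dt',\qquad k(\delta)=\int_1^\infty\varphi\big(\delta^{-1/2}\rho(v)\big)\frac{dv}{v^3}.
\]
Hence $\int_0^1k(\delta)d\delta<\infty$. By \eqref{phi-psi}, this is Assumption H.
\end{proof}

Combining Theorems \ref{exist} and \ref{necess} with Remark \ref{rem-H}, we obtain the two extreme cases.

\begin{corollary}
Suppose that $d=2$ and $\sigma(w)\not\equiv0$.

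(a) If $\sigma$ is bounded, equation \eqref{wave} has a solution if and only if \eqref{log1} holds. The solution is then unique.

(b) If $\liminf_{|v|\to\infty}|\sigma(v)/v|>0$, each of the statements (ii) and (iii) of Theorem \ref{necess} is equivalent to \eqref{log2}.
\end{corollary}

\begin{remark}
{\rm
{\em (i)} Let $\nu(dz)=|z|^{-3}\log^{-\beta}(e/|z|)1_{\{|z|\leq1\}}dz$. This is a L\'evy measure for $\beta>1$, and it never satisfies \eqref{power}. The equation with bounded $\sigma$ requires exactly $\beta>2$. The hyperbolic Anderson model, $\sigma(u)=u$, requires exactly $\beta>3$, in the sense of part (b).

{\em (ii)} For $d=2$ and unbounded $\sigma$, outside the cases of Remark \ref{rem-H}.(ii), we do not know whether \eqref{mild} can have solutions which are not regular. In particular, when \eqref{log1} holds and Assumption H fails, we do not exclude solutions of \eqref{mild} which lack the properties in Theorem \ref{necess}.(iii). Nor do we claim that Assumption H is necessary when $1+|\sigma|$ is not comparable to $\rho$ at infinity.
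}
\end{remark}

\section{Path properties of the solution}

In this section, $d\in\{1,2\}$ and $r_d=1-d/2$. The space $H^r=H^r(\bR^d)$ has the norm given by $\|f\|_{H^r}^2=\int|\widehat f(\xi)|^2(1+|\xi|^2)^rd\xi$. The space $H^r_{\rm loc}$ consists of the distributions $f$ such that $\chi f\in H^r$ for all $\chi\in C_c^\infty(\bR^d)$, with the corresponding seminorms. Recall that $\widehat{G_t}(\xi)=\sin(t|\xi|)/|\xi|$.

The restriction $r<-1$ in \cite{B23} comes from assigning the value $\delta_0$ to $G_0$ when $d=2$. However, $G_t\to0$ in $H^r$ as $t\downarrow0$, for every $r<r_d$. A jump of the noise produces a jump in the velocity only. To exploit this, we use the standard device of factoring the wave group out of the stochastic convolution; see \cite{PZ07} for the Hilbert space framework. For $d=1$ and finite variance, a c\`adl\`ag distribution-valued version of the velocity appears in \cite{delerue}.

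The following lemma will be used for optimality. For $r\in[r_d-1,r_d)$, we let
\[
\langle f,g\rangle_r=(r_d-r)\langle f,g\rangle_{H^r}\quad\mbox{and}\quad|f|_r=\langle f,f\rangle_r^{1/2}.
\]
If $f\in H^{r_d}$, then $|f|_r\to0$ as $r\uparrow r_d$.

\begin{lemma}
\label{orth}
Let $g_k=G_{t_k}(\cdot-x_k)$ with $t_k\in(0,T]$, $k=1,2$. Then $|g_1|_r\leq C_T$ and $|g_1|_r\to c_d$ as $r\uparrow r_d$, where $c_d>0$ depends only on $d$. If $|x_1-x_2|\notin\{0,|t_1-t_2|,t_1+t_2\}$, then $\langle g_1,g_2\rangle_r\to0$.
\end{lemma}

\begin{proof}
In polar coordinates, up to a term which is bounded uniformly in $r$,
\[
\langle g_1,g_2\rangle_{H^r}=\int_1^\infty e_d(v|x_1-x_2|)\sin(t_1v)\sin(t_2v)\,v^{-1-2(r_d-r)}dv.
\]
Here $e_1=2\cos$, and $e_2$ is $2\pi$ times the Bessel function of order $0$. The upper bound follows at once. For $\beta\neq0$, integration by parts shows that $\int_1^\infty\cos(\beta v)v^{-1-2(r_d-r)}dv$ is bounded in $r$. This gives the limit of $|g_1|_r$, with $c_d^2=e_d(0)/4$, and also the last assertion for $d=1$. For $d=2$, the last assertion follows from $|e_2(v)|\leq Cv^{-1/2}$.
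\end{proof}

\begin{theorem}
\label{paths}
Let $u$ be a regular solution of \eqref{wave}, for instance the one given by Theorem \ref{exist}.

(a) There is a process $V$ such that $V(t)=u(t,\cdot)-w(t,\cdot)$ a.s. for every $t\geq0$, and whose paths are continuous from $\bR_+$ to $H^r_{\rm loc}(\bR^d)$ for every $r<1-d/2$.

(b) For every $t>0$, we have $V(t)\notin H^{1-d/2}_{\rm loc}(\bR^d)$ a.s. on the event
\[
\{a_i\neq0\mbox{ for some }i\mbox{ with }T_i<t\}.
\]
This event has positive probability if $\nu\neq0$ and $\sigma(w)\not\equiv0$ on $[0,t]\times\bR^d$.
\end{theorem}

\begin{proof}
(a) Fix $T$ and $r<r_d$. The Fourier multipliers
\[
S(t)=\begin{pmatrix}\cos(t|\xi|)&\sin(t|\xi|)/|\xi|\\-|\xi|\sin(t|\xi|)&\cos(t|\xi|)\end{pmatrix},\qquad t\in\bR,
\]
form a strongly continuous group on $\cH=H^r\times H^{r-1}$. Since $r-1<-d/2$, the map $f(s,y)=S(-s)(0,\delta_y)$ is bounded and continuous from $K$ to $\cH$. With the notation of Lemma \ref{decomp}, let
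\[
M_t=\int_{\{s\leq t\}}f\alpha_1\,d\tJ+\int_{\{s\leq t\}}f\,d\pi_1.
\]
The first term is a locally square integrable martingale in $\cH$, and the second has finite variation. So $M$ is c\`adl\`ag, with jumps $a_if(Q_i)$ at the times $T_i$ for which $Q_i\in K$. Therefore $S(t)M_t$ is c\`adl\`ag in $\cH$, with jumps $(0,a_i\delta_{X_i})$. Its first component $V_T(t)$ is thus continuous in $H^r$.

The first component of $S(t)f(s,y)$ is $G_{t-s}(\cdot-y)$ for $s\leq t$. By \eqref{weak-t} and \eqref{decomp-eq}, for every $t<T$, we have a.s. $V_T(t)=(u-w)(t,\cdot)$ on the ball $\{|x|<T-t\}$. By continuity, the processes obtained for integer $T$ and a sequence $r\uparrow r_d$ are a.s. consistent on these balls, for all $t$ simultaneously. Together they define $V$.

(b) Fix $\beta\in(0,1)$ and an integer $T>2t+2$. Let $\Omega_*$ be the event that $V(t)\in H^{r_d}_{\rm loc}$ and that some atom, with index $k$, satisfies $T_k<t$, $|X_k|<T-2t-2$ and $|a_k|>\beta$. It suffices to show that $\bP(\Omega_*)=0$.

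Let $g_i=G_{t-T_i}(\cdot-X_i)$. For $\eta<\beta$, Lemma \ref{decomp} gives $V_T(t)=V^1_\eta+V^2_\eta+V^3_\eta$, where
\[
V^1_\eta=\int G_{t-s}(\cdot-y)\alpha_\eta\,d\tJ,\quad V^2_\eta=\int G_{t-s}(\cdot-y)B_\eta(Q)dQ,\quad V^3_\eta=\sum_{Q_i\in K,\,|a_i|>\eta}a_ig_i.
\]
Let $\chi$ be smooth, supported in $\{|x|<T-t\}$, and equal to $1$ on $\{|x|\leq T-t-1\}$. Multiplication by $\chi$ is bounded on $H^r$, uniformly in $r\in[r_d-1,r_d]$. On $\Omega_*$, we have $|\chi V_T(t)|_r\to0$ as $r\uparrow r_d$.

By Lemma \ref{orth} and \eqref{lenglart}, $|V^1_\eta|_r\to0$ in probability as $\eta\to0$, uniformly in $r$.

In $V^2_\eta$, the region $\{|B_\eta|\leq n\}$ contributes an element of $H^1$, because convolution with $G_{t-s}$ maps $L^2$ boundedly into $H^1$. The remainder has norm $|\cdot|_r$ at most $C\int|B_\eta|1_{\{|B_\eta|>n\}}dQ$. So $|V^2_\eta|_r\to0$ a.s. as $r\uparrow r_d$.

We turn to $V^3_\eta$. On $\Omega_*$, the integrable functions $(1-\chi)g_i$ and $g_k$ have supports at distance at least $1$. The inverse Fourier transform of $(1+|\xi|^2)^r$ is bounded on $\{|x|\geq1/2\}$, uniformly in $r$. Hence $\langle(1-\chi)g_i,g_k\rangle_r\to0$. Almost surely, any two distinct atoms before time $t$ satisfy the last condition of Lemma \ref{orth}. It follows that $\langle\chi V^3_\eta,g_k\rangle_r\to c_d^2a_k$, and so $\liminf_{r\uparrow r_d}|\chi V^3_\eta|_r\geq c_d\beta$.

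Consequently, $\liminf_{r\uparrow r_d}|\chi V^1_\eta|_r\geq c_d\beta$ a.s. on $\Omega_*$. By Fatou's lemma,
\[
\bP(\Omega_*)\leq\sup_r\bP\big(|\chi V^1_\eta|_r>c_d\beta/2\big)\to0\quad\mbox{as }\eta\to0.
\]
The last assertion follows from the compensation formula and the argument for \eqref{nontrivial}, applied on $[0,t]\times\bR^d$.
\end{proof}

\begin{remark}
{\rm
If $d=2$, the map $t\mapsto w(t,\cdot)$ is continuous in $L^2_{\rm loc}$, so Theorem \ref{paths} holds for $u$ itself. If $d=1$, the same is true when $u_0\in H^{1/2}_{\rm loc}$ and $v_0$ is locally bounded, by d'Alembert's formula. This includes the initial data used for the path properties in \cite{B23}, for which $u_0\in H^1$.
}
\end{remark}

\appendix

\section{Stochastic integral}

Integrability with respect to $L$ is understood in the sense of the Daniell mean for convergence in probability. We use three facts, for a predictable field $H$ with bounded support.

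First, if $H$ is integrable and $H_n$ are predictable fields with $|H_n|\leq C|H|$ which converge pointwise, then the $H_n$ and their limit are integrable, and the integrals converge in probability (\cite{CK15}, Theorem 2.3).

Second, if $H$ is integrable, then by Theorem 4.1 of \cite{CK15},
\begin{equation}
\label{nec}
\iint\big(|zH(Q)|^2\wedge1\big)\nu(dz)dQ+\int|B(H(Q))|dQ<\infty\quad\mbox{a.s.},
\end{equation}
where $B(v)=bv+\int zv\,(1_{\{|zv|\leq1\}}-1_{\{|z|\leq1\}})\nu(dz)$.

Third, $H$ is integrable if
\begin{equation}
\label{suff}
\int|H(Q)|dQ+\iint_{\{|z|\leq1\}}h_1(zH(Q))\nu(dz)dQ<\infty\quad\mbox{a.s.},
\end{equation}
and its integral is then the sum of the three classical integrals corresponding to \eqref{def-L}. Indeed, Lemma \ref{huber} and stopping show that the integrals of simple fields bounded by $\e|H|$ tend to $0$ in probability, uniformly, as $\e\to0$. This is the criterion of Theorem 2.3 of \cite{CK15}.

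The next lemma is the canonical decomposition of \cite{CK15}, for the random measure $\sigma(u)L$.

\begin{lemma}
\label{decomp}
Let $u$ be any solution, $K=K_T$ and $a(Q,z)=z\sigma(u(Q))1_K(Q)$. Then $\sigma(u)1_K$ is integrable and $\iint(a^2\wedge1)d\nu\,dQ<\infty$ a.s. For $\eta\in(0,1]$, let
\[
\alpha_\eta=a1_{\{|a|\leq\eta\}},\quad B_\eta=B(\sigma(u))1_K-\int a1_{\{\eta<|a|\leq1\}}d\nu,\quad\pi_\eta=B_\eta\,dQ+\sum_{Q_i\in K,\,|a_i|>\eta}a_i\delta_{Q_i}.
\]
Almost surely, $B_\eta\in L^1(K)$ and the sum is finite. For every bounded Borel function $f$,
\begin{equation}
\label{decomp-eq}
\int_Kf\sigma(u)\,dL=\int f\alpha_\eta\,d\tJ+\int f\,d\pi_\eta.
\end{equation}
This identity also holds for unbounded $f$, provided that $f\sigma(u)1_K$ is integrable and that $\iint h_1(f\alpha_\eta)d\nu\,dQ+\int|f|\,d|\pi_\eta|<\infty$ a.s.
\end{lemma}

\begin{proof}
The field $G((T,0)-\cdot)\sigma(u)$ is integrable, and $G((T,0)-\cdot)\geq c_T$ on $K$. So $\sigma(u)1_K$ is integrable, and the finiteness assertions follow from \eqref{nec}. If $f$ is replaced by $f1_{\{|f|+|\sigma(u)|\leq n\}}$, then \eqref{decomp-eq} is a rearrangement of the terms in \eqref{def-L}. We let $n\to\infty$ and use dominated convergence in each integral.
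\end{proof}

\section{Moment inequalities}

\begin{lemma}
\label{huber}
(a) Let $H(Q,z)$ be predictable. If the right side below is finite, then
\[
\bE\left[\Big(\int H\,d\tJ\Big)^2\wedge\lambda^2\right]\leq4\,\bE\iint h_\lambda(H)\,d\nu\,dQ.
\]
(b) If $\pi$ is a signed measure with total variation at most $N$, where $N\geq1$, then
\[
\Big(\int H\,d\pi\Big)^2\wedge\lambda^2\leq2N\int h_\lambda(H)\,d|\pi|.
\]
\end{lemma}

\begin{proof}
Write the integral as $X+X'$, where $X$ comes from $\{|H|\leq\lambda\}$. Then $(X+X')^2\wedge\lambda^2\leq2X^2+2\lambda|X'|$. In (a), we use the isometry for $X$, and $\bE|X'|\leq2\bE\iint|H|1_{\{|H|>\lambda\}}d\nu\,dQ$. In (b), we use the Cauchy--Schwarz inequality for $X$.
\end{proof}

Let $H$ be predictable with values in a separable Hilbert space, and suppose that $\Gamma=\iint\|H\|^2d\nu\,dQ$ is a.s. finite. By stopping when the running integral reaches $\delta$, one obtains the standard inequality
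\begin{equation}
\label{lenglart}
\bP\left(\Big\|\int H\,d\tJ\Big\|>\e\right)\leq\frac{\delta}{\e^2}+\bP(\Gamma\geq\delta)\quad\mbox{for all }\e,\delta>0.
\end{equation}

The last lemma is the classical representation of quasi-concave functions.

\begin{lemma}
\label{mixture}
For every $\Phi\in\cQ$, there is a measure $\Lambda$ on $(0,\infty]$ such that
\[
\Phi(v)\leq\int(v^2\wedge\lambda^2)\Lambda(d\lambda)\leq2\Phi(v)\quad\mbox{for all }v\geq0.
\]
\end{lemma}

\begin{proof}
The function $f(x)=\Phi(\sqrt x)$ satisfies $f(x)\leq f(x')\max(1,x/x')$ for all $x,x'>0$. So $\bar f(x)=\inf_{x'>0}f(x')(1+x/x')$ is concave and non-decreasing, with $f\leq\bar f\leq2f$ and $\bar f(0+)=0$. Define $\Lambda$ by $\Lambda((\lambda,\infty])=\bar f'(\lambda^2)$, where $\bar f'$ is the right derivative. Then $\int(v^2\wedge\lambda^2)\Lambda(d\lambda)=\int_0^{v^2}\bar f'(x)dx=\bar f(v^2)$.
\end{proof}

\end{document}
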